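\documentclass[11pt,a4paper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\addtocounter{section}{-1}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\sW}{\mathsf W}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\sH}{\mathsf H}
\newcommand{\sC}{\mathsf C}
\newcommand{\sU}{\mathsf U}
\newcommand{\sB}{\mathsf B}
\newcommand{\ve}{\varepsilon}
\newcommand{\cp}{\operatorname{cap}}
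\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dis}[1]{\overset{#1}{\nleftrightarrow}}
\newcommand{\con}[1]{\overset{#1}{\longleftrightarrow}}

\begin{document}

\title{\textbf{\normalsize SHARP ASYMPTOTICS FOR THE DISCONNECTION OF\\ ARBITRARY SETS BY SIMPLE RANDOM WALK}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the exponential rate of the probability that simple random walk on $\Z^d$, $d\ge3$, disconnects the discrete blow-up of a compact set $K$ from infinity. For every compact $K$ the rate is $u_*/d$ times the Brownian capacity of $K$, where $u_*$ is the critical level of random interlacements. This was known when $K$ and its interior have the same capacity. The result follows from an estimate for random interlacements that is uniform over all finite subsets of $\Z^d$. We also identify the occupation-time profile of the walk conditioned on disconnection.
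\end{abstract}

\section{Introduction}

Is a thin or irregular set easier to disconnect from infinity by a random walk than its capacity suggests? We show that, to principal exponential order, it is not.

Let $P_x$ be the law of the continuous-time simple random walk $X$ on $\Z^d$, $d\ge3$, with unit jump rate and starting point $x$, and let $\cV=\Z^d\setminus X_{[0,\infty)}$. For a non-empty compact $K\subset\R^d$ and $N\ge1$ put
\begin{equation}
K_N=\{x\in\Z^d;\ d_\infty(x,NK)\le1\}.
\end{equation}
We write $A\dis{\cV}\infty$ when no infinite connected component of $\cV$ meets $A$. We denote by $\cV^u$ the vacant set of random interlacements at level $u$, by $\PP$ the governing probability, and by $u_*\in(0,\infty)$ the critical level for the percolation of $\cV^u$.

Building on his work \cite{LS} with Sznitman, Li proved in Theorem 0.1 of \cite{Li17} that
\begin{equation}\label{eq:Li}
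\liminf_{N\to\infty}\frac1{N^{d-2}}\log P_0[K_N\dis{\cV}\infty]\ge-\frac{u_{**}}d\cp_{\R^d}(K),
\end{equation}
where $\cp_{\R^d}$ is the Brownian capacity and $u_{**}\ge u_*$ is the threshold of the strongly non-percolative regime. A short proof has since appeared in \cite{Li26}. Li asked, see (0.7) of \cite{Li17}, whether the limit exists and equals $-\frac{u_*}d\cp_{\R^d}(K)$, perhaps under a regularity assumption on $K$.

Upper bounds were obtained by Sznitman \cite{Szn17} for boxes, and by Nitzschner and Sznitman \cite{NS} for general compact sets. They involve a third critical level $\overline u\le u_*$, and the bound of \cite{NS} involves the capacity of the \emph{interior} $K^\circ$ of $K$. Duminil-Copin, Goswami, Rodriguez, Severo and Teixeira \cite{DGRST} proved that $\overline u=u_*=u_{**}$. The rate is therefore known when $\cp_{\R^d}(K^\circ)=\cp_{\R^d}(K)$, see Corollary 2 of \cite{Li26}. For a flat disc, or for a Cantor set of positive capacity, the upper bound of \cite{NS} is trivial. Our first result answers Li's question with no assumption on $K$.

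\begin{thm}\label{thm:main}
For every non-empty compact $K\subset\R^d$,
\begin{equation}
\lim_{N\to\infty}\frac1{N^{d-2}}\log P_0[K_N\dis{\cV}\infty]=-\frac{u_*}d\cp_{\R^d}(K).
\end{equation}
\end{thm}

We derive it from a statement in which no scaling limit appears. For finite $A\subset\Z^d$ let $e_A$ be the equilibrium measure of $A$, $\cp(A)$ its total mass, and $\|e_A\|^2=\sum_xe_A(x)^2$.

\begin{thm}\label{thm:finite}
For $0<u<u_*$ and $\ve>0$ there is $C=C(u,\ve)$ such that, for every non-empty finite $A\subset\Z^d$,
\begin{equation}\label{eq:finiteRI}
\Big|\log\PP[A\dis{\cV^u}\infty]+(\sqrt{u_*}-\sqrt u)^2\cp(A)\Big|\le\ve\cp(A)+C\|e_A\|^2 .
\end{equation}
Moreover, there is $C=C(\ve)$ such that, for every such $A$ and every $x\in\Z^d$,
\begin{equation}\label{eq:finiteRW}
\log P_x[A\dis{\cV}\infty]\le-(u_*-\ve)\cp(A)+C\|e_A\|^2 .
\end{equation}
\end{thm}

Thus (\ref{eq:finiteRI}) gives the exact rate along any sequence of sets with $\|e_A\|^2=o(\cp(A))$, whatever their shape, diameter or number of components. This condition holds for $K_N$ as soon as $\cp_{\R^d}(K)>0$, see Lemma \ref{lem:blowup}. It also holds for long segments in $\Z^3$, which have no capacity in the scaling limit.

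Our last result describes how the walk achieves disconnection. Let $h_K(x)$ be the probability that Brownian motion started at $x$ hits $K$.

\begin{thm}\label{thm:profile}
Let $K$ be compact with $\cp_{\R^d}(K)>0$, let $\chi:\R^d\to\R$ be continuous with compact support, and let $\ve>0$. Then
\begin{equation}
\limsup_{N\to\infty}\frac1{N^{d-2}}\log P_0\Big[\,\Big|\frac1{N^d}\int_0^\infty\chi\Big(\frac{X_s}N\Big)ds-u_*\int\chi\,h_K^2\,dx\Big|>\ve\ \Big|\ K_N\dis{\cV}\infty\Big]<0 .
\end{equation}
\end{thm}

The profile $u_*h_K^2$ is the one produced by the tilted walks of \cite{Li17}. Chiarini and Nitzschner \cite{CN} identified the corresponding profile for random interlacements and regular sets. They raised the question for the walk, and explained that their bound degenerates as $u\to0$. To our knowledge Theorem \ref{thm:profile} is new even when $K$ is a box.

\medskip
We now comment on the proofs. The upper bounds of \cite{Szn17,NS}, and the recent ones of \cite{CMN} for Gaussian fields and smooth domains, select mesoscopic boxes along a blocking interface and take a union bound over the selections. The interface is then shown to have a large capacity, using that it stays at a macroscopic distance from the inner part of $K$. When $K$ is thin, the interface may run at a bounded distance from $K_N$, and both steps break down.

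We work instead with boxes of a \emph{fixed} side-length and take no union bound over interfaces. The isomorphism theorem of \cite{Szn12} relates the occupation times of the interlacement to a Gaussian free field. By the Gaussian isoperimetric inequality, outside an event of probability $e^{-t}$ this field is a typical field plus a random function $\sqrt2f$, where $f$ has Dirichlet energy at most $t$. On the disconnection event, $|f|$ must nearly reach $\sqrt{u_*}-\sqrt u$ on an interface around most of $A$, apart from two kinds of holes. Those of the first kind form a typical sample of a very subcritical percolation. Those of the second kind are arbitrary, but there are only $O(\cp(A))$ of them. A deterministic inequality, Proposition \ref{prop:solid}, shows that neither kind lowers the energy appreciably. It takes the place of the solidification estimates of \cite{NS}, and it also contains the stability term that leads to Theorem \ref{thm:profile}.

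Several ingredients are borrowed. Our good boxes, and the comparison of the walk with interlacements at a low level, are adapted from \cite{Szn17}. The coupling of excursions is the soft local time method of \cite{PT}, in the form used in \cite{CGPV,Szn17}. The trees of Section \ref{sec:solid} are a variant of those of R\'ath \cite{Rath}. The isomorphism theorem was applied to disconnection in \cite{Szn15}, where it gave non-sharp constants. The lower bound in (\ref{eq:finiteRI}) uses the tilting idea of \cite{LS}, and the lower bound in Theorem \ref{thm:main} is (\ref{eq:Li}).

\medskip
Section \ref{sec:facts} fixes the notation and states the results that we quote. Section \ref{sec:solid} contains the deterministic inequality, and Section \ref{sec:coupling} the local analysis of the vacant set. The upper and lower bounds of Theorem \ref{thm:finite} are proved in Sections \ref{sec:upper} and \ref{sec:lower}, and Theorems \ref{thm:main} and \ref{thm:profile} in Section \ref{sec:end}.

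Positive constants $c,c'$ depend only on $d$, unless stated otherwise. Constants $C$ may also depend on the parameters of the statement being proved, but never on the set $A$ or on an auxiliary finite volume. All of them may change from line to line.

\section{Some useful facts}\label{sec:facts}

In this section we recall what we need from potential theory, random interlacements and Gaussian concentration, and we prove three elementary lemmas.

We write $|x|$ for the sup-norm and $B(x,r)$ for its closed balls in $\Z^d$. Distances and diameters refer to this norm. Paths and connectedness refer to nearest neighbours, and we say $*$-connected when all steps of sup-norm one are allowed. We let $\partial U$ be the set of vertices outside $U$ with a neighbour in $U$. By Lemma 2.23 of \cite{Kes}, see also \cite{Tim},
\begin{equation}\label{eq:kesten}
\text{if $U$ is finite and both $U$ and $\Z^d\setminus U$ are connected, then $\partial U$ is $*$-connected.}
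\end{equation}
The scalar product and the norm of $\ell^2(\Z^d)$ are denoted by $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$.

Let $H_A$, $\widetilde H_A$ and $T_A$ be the entrance time of $X$ in $A$, its entrance time after the first jump, and its exit time from $A$. The Green function $g(x,y)=g(x-y)$ satisfies, for neighbours $x,x'$ (see \cite{Law}),
\begin{equation}\label{eq:green}
c(1+|x|)^{2-d}\le g(x)\le c'(1+|x|)^{2-d},\qquad|g(x)-g(x')|\le c'(1+|x|)^{1-d}.
\end{equation}
At infinity it is equivalent to $d$ times the Brownian Green function. For finitely supported $\mu$ we set $G\mu=\sum_yg(\cdot,y)\mu(y)$ and $\|\mu\|_G=\langle\mu,G\mu\rangle^{1/2}$. We orient each edge $b$ of $\Z^d$, let $\nabla_bf$ be the increment of $f$ along $b$, and define
\[
\cE(f,f')=\frac1{2d}\sum_b\nabla_bf\,\nabla_bf',\qquad\cE(f)=\cE(f,f).
\]
Let $\cF$ be the space of functions that have finite energy and tend to $0$ at infinity. For $f\in\cF$,
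\begin{equation}\label{eq:duality}
\langle\mu,f\rangle=\cE(G\mu,f),\quad\text{so that}\quad|\langle\mu,f\rangle|\le\|\mu\|_G\,\cE(f)^{1/2}.
\end{equation}
If $\mu$ is supported in $B(0,R)$, $R\ge1$, then $\|\mu\|_G\le cR\|\mu\|$ by (\ref{eq:green}). Taking $\mu=f1_{B(0,R)}$ gives
\begin{equation}\label{eq:poincare}
\|f1_{B(0,R)}\|^2\le cR^2\cE(f).
\end{equation}

From now on $A$ is a non-empty finite subset of $\Z^d$. We have $e_A(x)=P_x[\widetilde H_A=\infty]1_A(x)$, and the function $h_A=P_\cdot[H_A<\infty]$ satisfies $h_A=Ge_A$ and $\cE(h_A)=\cp(A)$. For $x\in A$ and $r\ge1$ we have $1=Ge_A(x)\le cr^{2-d}\cp(A)+cr^{d/2}\|e_A\|$. Hence, for all $\ve>0$,
\begin{equation}\label{eq:absorb}
1\le\ve\cp(A)+C(\ve)\|e_A\|^2 ,
\end{equation}
which will let us absorb additive constants. We also introduce
\[
\Theta_A(x)=\sum_y(1+|x-y|)^{1-d}e_A(y).
\]
By (\ref{eq:green}),
\begin{equation}\label{eq:majorant}
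|\nabla_bG\mu|\le c\,\Theta_A(x)\quad\text{when $0\le\mu\le e_A$ and $x$ is an endpoint of $b$.}
\end{equation}

\begin{lem}\label{lem:riesz}
One has $\|\Theta_A\|^2\le c\cp(A)$. Moreover, for finite $S\subset\Z^d$ and $r\ge1$,
\begin{equation}\label{eq:riesz}
\sum_{x\in S}\Theta_A(x)\le\frac{c|S|}r+cr|S|^{1/2}\|e_A\| .
\end{equation}
\end{lem}

\begin{proof}
The first claim follows from $\sum_x(1+|x-y|)^{1-d}(1+|x-y'|)^{1-d}\le c\,g(y,y')$. In the sum defining $\Theta_A(x)$, the terms with $|x-y|>r$ contribute at most $\frac crGe_A(x)\le\frac cr$. The other terms form the convolution of $e_A$ with a kernel of total mass at most $cr$, which has $\ell^2$-norm at most $cr\|e_A\|$. The Cauchy--Schwarz inequality gives (\ref{eq:riesz}).
\end{proof}

Random interlacements \cite{Szn10,Szn12} are a Poisson process of doubly infinite continuous-time trajectories modulo time-shift, with labels in $(0,\infty)$. Let $D$ be finite. The trajectories that visit $D$ and have label at most $u$, seen from their first entrance in $D$, have intensity $u\sum_{y\in D}P_y[\,\cdot\,,\widetilde H_D=\infty]\otimes P_y$. The two factors describe the past and the future, the holding time at $y$ being counted in the future. We write $\cI^u$ for the trace of the trajectories with label at most $u$, $\cV^u$ for its complement, and $\ell^u$ for their field of occupation times, so that $\EE[\ell^u(x)]=u$. For $v<u_*$ we have $\theta(v)=\PP[0\con{\cV^v}\infty]>0$.

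We use Theorem 1.2 of \cite{DGRST}. It states that for $v>u_*$ and $R\ge1$,
\begin{equation}\label{eq:sub}
\PP[\text{$0$ is connected in $\cV^v$ to distance $R$}]\le C(v)e^{-R^c},
\end{equation}
and it implies that for $0<v'<v<u_*$ the following events have probability tending to $1$ as $R\to\infty$:
\begin{align}
&\text{$\cV^v\cap B(0,R)$ has a cluster of diameter at least $R/5$;}\label{eq:exist}\\
&\text{all clusters of $\cV^v\cap B(0,R)$ of diameter at least $R/10$ are connected in $\cV^{v'}\cap B(0,2R)$.}\label{eq:unique}
\end{align}

A free field is a centred Gaussian field with covariance $g$. The isomorphism theorem, Theorem 0.1 of \cite{Szn12}, says that if $\varphi$ is a free field independent of the interlacement, then $\ell^u+\frac12\varphi^2$ has the law of $\frac12(\varphi+\sqrt{2u})^2$. Given a finite $\Lambda$, we can therefore enlarge the probability space so that it carries such a $\varphi$ and a second free field $\varphi'$ with
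\begin{equation}\label{eq:iso}
\ell^u+\tfrac12\varphi^2=\tfrac12(\varphi'+\sqrt{2u})^2\quad\text{on }\Lambda .
\end{equation}

Let $\xi$ be a standard Gaussian vector. The Gaussian isoperimetric inequality (see \cite{Led}) implies that if $\xi$ lies in a Borel set with probability at least $\frac12$, then it lies within Euclidean distance $\sqrt{2t}$ of that set with probability at least $1-e^{-t}$. For the free field this reads as follows. If $\cT\subset\R^\Lambda$ has probability at least $\frac12$ and $t\ge0$, then outside an event of probability at most $e^{-t}$,
\begin{equation}\label{eq:borell}
\varphi'=\psi+\sqrt2f\ \text{ on }\Lambda,\quad\text{for some $\psi\in\cT$ and $f\in\cF$ with $\cE(f)\le t$.}
\end{equation}
Here one takes $f=G\mu$ with $\mu$ supported in $\Lambda$. We also use the following standard bounds from \cite{Led}. If $F$ is a $1$-Lipschitz function of a Gaussian vector whose covariance has operator norm at most $\sigma^2$, then $F$ has variance at most $\sigma^2$, and it exceeds its mean by $s$ with probability at most $e^{-s^2/2\sigma^2}$.

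For $p\in(0,1)$ let $p^+=\Phi(\Phi^{-1}(p)+1)\in(0,1)$, where $\Phi$ is the standard normal distribution function. Note that $p^+\to0$ as $p\to0$. A $p$-sample of a finite set is a random subset that contains each element independently with probability $p$.

\begin{lem}\label{lem:bernoulli}
Let $S$ be a random subset of a finite set $I$ that contains each $i\in I$ independently with probability $p_i\le p$. Let $\mathcal S$ be a family of subsets of $I$ that contains a $p^+$-sample with probability at least $\frac12$. Then, with probability at least $1-e^{-t}$, there is $S'\in\mathcal S$ with $|S\setminus S'|\le2t$.
\end{lem}

\begin{proof}
Realize $S$ as $\{i;\ \xi_i\le\Phi^{-1}(p_i)\}$. With probability at least $1-e^{-t}$ there is a vector $\xi'$ such that $\sum_i(\xi_i-\xi_i')^2\le2t$ and $S'=\{i;\ \xi'_i\le\Phi^{-1}(p)+1\}$ belongs to $\mathcal S$. Each $i\in S\setminus S'$ has $|\xi_i-\xi'_i|>1$.
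\end{proof}

The last lemma of the section is our only use of the structure of $K_N$. For a function $\chi$ on $\R^d$ we write $\chi_N(x)=\chi(x/N)$, $x\in\Z^d$.

\begin{lem}\label{lem:blowup}
Let $K$ be non-empty and compact, and let $\chi$ be continuous with compact support. As $N\to\infty$,
\[
\frac{\cp(K_N)}{N^{d-2}}\to\frac1d\cp_{\R^d}(K),\qquad\frac{\|e_{K_N}\|^2}{N^{d-2}}\to0,\qquad\frac1{N^d}\langle h_{K_N}^2,\chi_N\rangle\to\int\chi\,h_K^2\,dx .
\]
\end{lem}

\begin{proof}
Suppose that $\cp_{\R^d}(K)>0$, and let $\mu$ be the normalized equilibrium measure of $K$. Its Brownian energy is $1/\cp_{\R^d}(K)$. Let $[Nx]$ be a lattice point closest to $Nx$. The image $\mu_N$ of $\mu$ under $x\mapsto[Nx]$ is supported in $K_N$. Since $N^{d-2}g([Nx],[Ny])\le c|x-y|^{2-d}$, dominated convergence gives $N^{d-2}\|\mu_N\|_G^2\to d/\cp_{\R^d}(K)$. By (\ref{eq:duality}), $1=\langle\mu_N,h_{K_N}\rangle^2\le\|\mu_N\|_G^2\cp(K_N)$. Hence $\liminf N^{2-d}\cp(K_N)\ge\frac1d\cp_{\R^d}(K)$, an inequality that is trivial when $K$ has no capacity.

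Given $\ve>0$, choose a smooth compactly supported $F$, equal to $1$ near $K$, with $\frac12\int|\nabla F|^2\le\cp_{\R^d}(K)+\ve$. Then $N^{2-d}\cE(F_N)\to\frac1{2d}\int|\nabla F|^2$. For large $N$ we have $F_N=1$ on $K_N$, and (\ref{eq:duality}) gives
\[
0\le\cE(F_N-h_{K_N})=\cE(F_N)-\cp(K_N).
\]
This proves the first claim, and shows that $\cE(F_N-h_{K_N})\le\ve N^{d-2}$ for large $N$.

The generator $\Delta$ of the walk satisfies $\|\Delta f\|^2\le2\cE(f)$, $\Delta h_{K_N}=-e_{K_N}$ and $\|\Delta F_N\|^2=O(N^{d-4})$. So $\limsup N^{2-d}\|e_{K_N}\|^2\le2\ve$, which proves the second claim.

Finally, $\frac12\int|\nabla(F-h_K)|^2=\frac12\int|\nabla F|^2-\cp_{\R^d}(K)\le\ve$. By Sobolev's inequality and (\ref{eq:poincare}), replacing $h_K$ by $F$ and $h_{K_N}$ by $F_N$ changes both sides of the third claim by at most $C(\chi)\sqrt\ve$ when $\ve<1$. For $F$ the claim is the convergence of Riemann sums.
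\end{proof}

\section{Sparse sets and porous interfaces}\label{sec:solid}

In this section we introduce a notion of sparseness that is stable under unions, whatever the joint law of the sets involved. We then prove the deterministic inequality on which the upper bound rests.

Fix an integer $L\ge1$. For $z\in\Z^d$ let $Q_z=Lz+\{0,\dots,L-1\}^d$. We call $z$ a \emph{site} when it is used as the index of this box. We write $Q(S)=\bigcup_{z\in S}Q_z$, and $\langle f\rangle_z$ for the average of $f$ over $Q_z$. We give each site the weight
\begin{equation}\label{eq:weight}
w_A(z)=\sum_{x\in Q_z}\big(e_A(x)+\Theta_A(x)^2\big),\quad\text{so that}\quad\sum_zw_A(z)\le c\cp(A)
\end{equation}
by Lemma \ref{lem:riesz}. For a finite set of sites $\sW$ we define, with $\max\emptyset=0$,
\[
r_\sW(z)=\max\{1+\diam\Gamma;\ \Gamma\subset\sW\text{ non-empty and $*$-connected},\ \Gamma\subset B(z,\diam\Gamma)\}.
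\]
If $z$ belongs to a $*$-connected component $\sC$ of $\sW$, then $|\sC|\le r_\sW(z)^d$.

We control $r_\sW$ with trees, following \cite{Rath}. For $k\ge0$ and $y\in10^k\Z^d$ we define a family $\mathbb T_k(y)$ of sets of sites, called \emph{trees}. The only member of $\mathbb T_0(y)$ is $\{y\}$. For $k\ge1$, $\mathbb T_k(y)$ consists of the sets $T_1\cup T_2$ with
\[
T_i\in\mathbb T_{k-1}(y_i),\qquad y_i\in10^{k-1}\Z^d\cap B(y,2\cdot10^k),\qquad|y_1-y_2|\ge9\cdot10^{k-1}.
\]
By induction, a tree of $\mathbb T_k(y)$ lies within distance $\frac{20}910^k$ of $y$, so $T_1$ and $T_2$ are at distance at least $4\cdot10^{k-1}$. It follows that for $z\in T\in\mathbb T_k(y)$,
\begin{equation}\label{eq:trees}
|T|=2^k,\qquad|\mathbb T_k(y)|\le41^{2d(2^k-1)},\qquad\sum_{z'\in T\setminus\{z\}}\frac1{|z-z'|}\le\sum_{j\ge0}\frac{2^j}{4\cdot10^j}\le1 .
\end{equation}
Fix an integer $m\ge1$. Let $\rho_\sW(z)$ be the largest number $10^k$ for which some tree of some $\mathbb T_k(y)$, with $|y-z|\le21\cdot10^k$, has at least $2^k/m$ sites in $\sW$. Let $\rho_\sW(z)=0$ if there is no such $k$. We say that a random finite set $\sW$ is \emph{$p$-sparse} if it contains $S$ with probability at most $p^{|S|}$ whenever $S$ is a subset of a tree. A $p$-sample is $p$-sparse.

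\begin{lem}\label{lem:sparse}
\begin{enumerate}
\item If $\sW=\sW_1\cup\dots\cup\sW_m$, then $r_\sW\le20\max_i\rho_{\sW_i}$.
\item As $p\to0$ with $m$ fixed, $E[\rho_\sW(z)^{3d}]\to0$, uniformly over $z$ and over $p$-sparse sets $\sW$.
\item Let $\varphi$ be a free field, $\sB$ a finite set of sites, $\gamma>0$ and $L\ge C(\gamma)$. Then
\begin{equation}\label{eq:Wphi}
\sW(\varphi)=\big\{z\in\sB;\ |\langle\varphi\rangle_z|+\big|\langle\varphi^2\rangle_z^{1/2}-g(0)^{1/2}\big|>\gamma\big\}
\end{equation}
is $p$-sparse with $p=\exp(-c\gamma^2L^{d-2})$.
\end{enumerate}
\end{lem}

\begin{proof}
1. Let $\Gamma$ be $*$-connected, and assume that $k=0$ or $\diam\Gamma\ge2\cdot10^k$. We claim that if $x\in\Gamma$, $y\in10^k\Z^d$ and $|x-y|\le10^k/2$, then $\Gamma$ contains a tree of $\mathbb T_k(y)$. This is clear for $k=0$. For $k\ge1$, $\Gamma$ contains a site $x'$ with $|x-x'|=10^k$. Let $y_1,y_2$ be points of $10^{k-1}\Z^d$ closest to $x,x'$. They satisfy the conditions in the definition of $\mathbb T_k(y)$, and the claim follows by induction.

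Now let $\Gamma$ be as in the definition of $r_\sW(z)$, and let $k\ge0$ be minimal with $\diam\Gamma<20\cdot10^k$. By the claim, $\Gamma$ contains a tree of $\mathbb T_k(y)$ for some $y$ with $|y-z|\le21\cdot10^k$. One of the $\sW_i$ contains at least $2^k/m$ of its sites, so $1+\diam\Gamma\le20\rho_{\sW_i}(z)$.

2. There are at most $43^d$ choices for $y$, and a tree has $2^{2^k}$ subsets. By (\ref{eq:trees}),
\[
E[\rho_\sW(z)^{3d}]\le\sum_{k\ge0}10^{3dk}\,43^d\big(2\cdot41^{2d}p^{1/m}\big)^{2^k},
\]
which tends to $0$ with $p$.

3. Let $F_z$ be the quantity compared with $\gamma$ in (\ref{eq:Wphi}), and let $S$ be a subset of a tree. By (\ref{eq:green}) and (\ref{eq:trees}), $\sum_{y\in Q(S)}g(x,y)\le cL^2$ for $x\in Q(S)$. So the covariance of $\varphi$ on $Q(S)$ has operator norm at most $cL^2$. Both $\langle\varphi\rangle_z$ and $\langle\varphi^2\rangle_z^{1/2}$ are $L^{-d/2}$-Lipschitz on $\ell^2(Q_z)$, hence have variance at most $cL^{2-d}$. The first is centred and the second has mean square $g(0)$. Thus $E[F_z]\le cL^{1-d/2}\le\gamma/2$ for large $L$. The sum $\sum_{z\in S}F_z$ is $2(|S|/L^d)^{1/2}$-Lipschitz, so it exceeds $\gamma|S|$ with probability at most $\exp(-c\gamma^2L^{d-2}|S|)$.
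\end{proof}

We come to the main result of the section. A function that exceeds $1$ on a set separating $A$ from infinity has energy at least $\cp(A)$. The next proposition shows that this nearly remains true when the separating set has sparse holes $\sW$ and $O(\cp(A))$ arbitrary holes $\sZ$, and when only a representative part $\omega$ of $A$ is separated.

\begin{prop}\label{prop:solid}
For $\ve,q,\gamma\in(0,1)$ and $L,M\ge1$ there is $C$ with the following property. Let $f\in\cF$ be non-negative, let $\omega,\sW,\sZ$ be finite sets of sites, and put
\[
\sH=\{z;\ f\ge1+\gamma\text{ on }Q_z\},\qquad\nu=q^{-1}e_A1_{Q(\omega)} .
\]
Assume that
\begin{enumerate}
\item[(a)] every infinite self-avoiding path of sites that starts in $\omega$ meets $\sW\cup\sZ\cup\sH$;
\item[(b)] $\cE(f)\le M\cp(A)$, $|\sZ|\le M\cp(A)$ and $\|\nu-e_A\|_G\le M\|e_A\|$;
\item[(c)] $\sum_zw_A(z)\,r_\sW(z)^{3d}\le\ve q\cp(A)$.
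\end{enumerate}
Then
\begin{equation}\label{eq:solid}
\cE(f)\ge(1-7\ve)\cp(A)+\tfrac12\cE(f-h_A)-C\|e_A\|^2 .
\end{equation}
\end{prop}

\begin{proof}
We build a function $F$ that equals $1$ on most of the support of $\nu$, and we bound both sides of the identity $\langle\nu,F\rangle=\cE(G\nu,F)$. We abbreviate $\mathfrak e=\cp(A)^{1/2}\|e_A\|$.

\smallskip
\emph{Step 1: the function $F$.} Let $\omega'=\{z\in\omega\setminus\sZ;\ r_\sW(z)=0\}$, a set disjoint from $\sW$. For $z\in\omega'\setminus\sH$, the connected component of $z$ in the complement of $\sW\cup\sZ\cup\sH$ is finite by (a). Let $\sU_z$ be this component together with the finite components of its complement. Then $\partial\sU_z\subset\sW\cup\sZ\cup\sH$, and $\partial\sU_z$ is $*$-connected by (\ref{eq:kesten}). It meets each of the $2d$ coordinate half-lines issued from $z$, so it lies in $B(z,\diam\partial\sU_z)$. Since $r_\sW(z)=0$,
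\begin{equation}\label{eq:notinW}
\partial\sU_z\not\subset\sW .
\end{equation}
Let $\sU$ be the union of the $\sU_z$, and $F=\max(f\wedge1,1_{Q(\sU)})\in\cF$. Then $F=1$ on $Q(\omega')$.

The total mass of $\nu$ is $\langle\nu,h_A\rangle$, which is at least $\cp(A)-M\mathfrak e$ by (b) and (\ref{eq:duality}). The mass of $Q(\sZ)$ is at most $q^{-1}(L^d|\sZ|)^{1/2}\|e_A\|\le C\mathfrak e$. The mass of the boxes with $r_\sW(z)>0$ is at most $\ve\cp(A)$ by (c). Therefore
\begin{equation}\label{eq:lhs}
\langle\nu,F\rangle\ge(1-\ve)\cp(A)-C\mathfrak e .
\end{equation}

\emph{Step 2: the gradient of $F$.} Call a $*$-connected component $\sC$ of $\sW$ \emph{active} if it is within distance $1$ of $\sZ\cup\sH$ and $f<1$ at some point of $Q(\sC)$. Let $S$ be the union of $Q(\sZ)$ and of the sets $Q(\sC)$ with $\sC$ active.

If both endpoints of an edge $b$ are in $Q(\sU)$, then $\nabla_bF=0$. If neither is, then $\nabla_bF$ lies between $0$ and $\nabla_bf$. Suppose that $b$ joins $Q(\sU)$ to a point $y\notin Q(\sU)$, and that $\nabla_bF\ne0$. Then $f(y)<1$, and $y\in Q_{z'}$ for a site $z'$ of some $\partial\sU_z$. So $z'\notin\sH$, and $z'$ belongs to $\sZ$ or to $\sW$. In the second case, (\ref{eq:notinW}) and the $*$-connectedness of $\partial\sU_z$ show that the component of $z'$ in $\sW$ is active. In both cases $y\in S$. Since $|\nabla_bF|\le1$, (\ref{eq:majorant}) gives
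\begin{equation}\label{eq:rhs}
\cE(G\nu,F)\le\frac1{2d}\sum_b(\nabla_bG\nu\,\nabla_bf)_++\frac cq\sum_{y\in S}\Theta_A(y).
\end{equation}
Replacing $G\nu$ by $h_A$ in the first term costs at most $\|\nu-e_A\|_G\,\cE(f)^{1/2}\le C\mathfrak e$. For real $s,t$ one has $2(st)_+\le s^2+t^2-\frac12(s-t)^2$. So the first term is at most
\begin{equation}\label{eq:first}
\tfrac12\big(\cp(A)+\cE(f)-\tfrac12\cE(f-h_A)\big)+C\mathfrak e .
\end{equation}

\emph{Step 3: the holes.} For a component $\sC$, let $\sC^+$ be the set of sites within distance $1$ of $\sC$. The set $Q(\sC^+)$ is connected and has at most $(3L)^d|\sC|$ points. If $\sC$ is active and $\sC^+$ meets $\sH$, then $f$ varies by at least $\gamma$ along a self-avoiding path in $Q(\sC^+)$. The sum of $(\nabla_bf)^2$ over the edges of $Q(\sC^+)$ is then at least $\gamma^2/((3L)^d|\sC|)$. For the other active components, $\sC^+$ meets $\sZ$. A site lies in $\sC^+$ for at most $3^d$ components, so (b) yields
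\begin{equation}\label{eq:active}
\sum_{\sC\text{ active}}\frac1{|\sC|}\le3^d|\sZ|+2d\,(9L)^d\gamma^{-2}\cE(f)\le M_1\cp(A),
\end{equation}
with $M_1=M_1(\gamma,L,M)$.

Let $k\ge1$, let $S_2$ be the union of the $Q(\sC)$ with $\sC$ active and $|\sC|>k$, and let $S_1=S\setminus S_2$. By the Cauchy--Schwarz inequality, (\ref{eq:active}) and (c),
\begin{align*}
\sum_{y\in S_2}\Theta_A(y)&\le\Big(\sum_{\sC\text{ active}}\frac1{|\sC|}\Big)^{1/2}\Big(L^d\sum_{|\sC|>k}|\sC|^2\sum_{y\in Q(\sC)}\Theta_A(y)^2\Big)^{1/2}\\
&\le\big(M_1\cp(A)\big)^{1/2}\Big(\frac{L^d}k\sum_zr_\sW(z)^{3d}w_A(z)\Big)^{1/2}\le\Big(\frac{M_1L^d}k\Big)^{1/2}\cp(A).
\end{align*}
We fix $k$ so large that $S_2$ contributes at most $\ve\cp(A)$ to (\ref{eq:rhs}). By (b) and (\ref{eq:active}), $|S_1|\le L^d(M+k^2M_1)\cp(A)$. Choosing $r$ large in (\ref{eq:riesz}), we find that $S_1$ contributes at most $\ve\cp(A)+C\mathfrak e$.

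Together with (\ref{eq:lhs}), (\ref{eq:rhs}) and (\ref{eq:first}), this gives
\[
(1-3\ve)\cp(A)\le\tfrac12\big(\cp(A)+\cE(f)-\tfrac12\cE(f-h_A)\big)+C\mathfrak e .
\]
Since $2C\mathfrak e\le\ve\cp(A)+C^2\ve^{-1}\|e_A\|^2$, we obtain (\ref{eq:solid}).
\end{proof}

\section{Coupling of excursions and good boxes}\label{sec:coupling}

In this section we show that boxes in which the average occupation time is below $u_*$ are joined by the vacant set, apart from defects that are dominated by independent variables.

Let $R\ge1$ and $J\ge2$ be integers, and put $D_y=B(y,R)$ and $U_y=B(y,JR)$. We go through the interlacement trajectories of all levels in the order of their labels, and along each of them in the order of time. We list the successive excursions $\zeta^y_1,\zeta^y_2,\dots$ that start at an entrance in $D_y$ and stop at the next exit from $U_y$. They account for all the visits to $D_y$.

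We compare them with a Poisson process $\eta_y$ of pairs (excursion, height), with intensity $P_{e_{D_y}}[X_{\cdot\wedge T_{U_y}}\in\cdot\,]\otimes ds$. Let $\eta_y^s$ be the set of its excursions with height at most $s$, and let $V_y^s$ be the set of points of $D_y$ that they do not visit.

\begin{lem}\label{lem:slt}
Let $\delta\in(0,1)$, $J\ge C(\delta)$ and $R\ge1$. Let $\mathcal Y$ be a finite set of points at mutual distance at least $3JR$. The interlacement can be coupled with independent processes $\eta_y$, $y\in\mathcal Y$, so that almost surely, for all $y\in\mathcal Y$ and $s>0$, there is $j\ge0$ with
\begin{equation}\label{eq:slt}
\eta_y^s\subset\{\zeta_1^y,\dots,\zeta_j^y\}\subset\eta_y^{(1+\delta)s}.
\end{equation}
\end{lem}

\begin{proof}
Let $D=\bigcup_yD_y$. Proposition 1.5 of \cite{Szn17} states the following for $J\ge C(\delta)$. For a walk started outside $\bigcup_yU_y$ and conditioned to enter $D$ through $D_y$, the law of the entrance point lies between $1-\frac\delta{10}$ and $1+\frac\delta{10}$ times $e_{D_y}/\cp(D_y)$. The same bounds hold for the normalized restriction of $e_D$ to $D_y$.

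The excursions attached to all the $y\in\mathcal Y$, listed in order, form a Markov chain. After each of them, either the current trajectory returns to $D$, or the next trajectory enters $D$ with law $e_D/\cp(D)$. Given the past, the $i$-th excursion therefore has a density $p_i$ with respect to $\sum_yP_{e_{D_y}}[X_{\cdot\wedge T_{U_y}}\in\cdot\,]$. On the excursions attached to any given $y$, the maximum of $p_i$ is at most $1+\delta$ times its minimum.

The soft local time construction (Propositions 4.1 and 4.3 of \cite{PT}) realizes this chain from the independent processes $\eta_y$. It produces positive variables $\xi_i$ such that the first $n$ excursions are exactly the points on or below the graph of $\xi_1p_1+\dots+\xi_np_n$, and the $n$-th lies on that graph. On the excursions attached to $y$, this function also has maximum at most $1+\delta$ times its minimum. Infinitely many points of $\eta_y$ are used, so the function tends to infinity there.

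If $\eta_y^s$ is empty we take $j=0$. Otherwise consider the step at which the last element of $\eta_y^s$ is used. The graph then passes through a point of height at most $s$, so it is at most $(1+\delta)s$ on all excursions attached to $y$. This is (\ref{eq:slt}). Finally we sample the interlacement from its conditional law given the excursions.
\end{proof}

\begin{lem}\label{lem:onebox}
For $\delta\in(0,1)$ there is $J(\delta)$ such that Lemma \ref{lem:slt} and the following statements hold when $J\ge J(\delta)$ and $R\ge1$.
\begin{enumerate}
\item There is a coupling of $\eta_y$ with the interlacement such that for each $s>0$, with probability at least $1-Ce^{-R/C}$, where $C=C(\delta,s)$,
\[
\cV^{(1+\delta)s}\cap D_y\subset V_y^s\subset\cV^{(1-\delta)s}.
\]
\item For $Q\subset D_y$, the time spent in $Q$ by the excursions of $\eta_y^s$ has mean in $[(1-\delta)s|Q|,s|Q|]$ and variance at most $csR^{d+2}$.
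\end{enumerate}
\end{lem}

\begin{proof}
We drop the index $y$, and apply Lemma \ref{lem:slt} to one box with $\delta'=\delta/10$. Let $N^v$ be the number of excursions in the trajectories with label at most $v$. The number of these trajectories that visit $D$ is Poisson with mean $v\cp(D)$. For large $J$, each of them makes more than $i$ excursions with probability at most $(cJ^{2-d})^i\le(\delta')^i$. Also $|\eta^v|$ is Poisson with mean $v\cp(D)$, and $\cp(D)\ge cR$. By the exponential Chebyshev inequality, for each $v$ and outside an event of probability $Ce^{-R/C}$,
\[
|N^v-v\cp(D)|\le2\delta'v\cp(D),\qquad\big||\eta^v|-v\cp(D)\big|\le\delta'v\cp(D).
\]
Hence, with the required probability, $|\eta^{(1+\delta')s}|\le N^{(1+\delta)s}$ and $N^{(1-\delta)s}\le|\eta^{s/(1+\delta')}|$. The first claim follows from (\ref{eq:slt}), used at the heights $s$ and $s/(1+\delta')$.

Let $g_U$ be the Green function killed outside $U$. The mean in the second claim equals $s\sum_{x\in Q}\sum_{x'}e_D(x')g_U(x',x)$. We have $Ge_D=1$ on $D$, and $0\le g-g_U\le c(JR)^{2-d}$ on $D\times D$. This gives the bounds on the mean for large $J$. The time spent in $D$ by one walk has second moment at most $cR^4$, so the variance is at most $cs\cp(D)R^4$.
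\end{proof}

We now define good sites, in the spirit of \cite{Szn17}. Fix $0<\beta<\alpha<u_*$, and set
\begin{equation}\label{eq:param}
\kappa=\tfrac15\min(\beta,\alpha-\beta,u_*-\alpha),\qquad\delta=\frac\kappa{4u_*},\qquad J=J(\delta),\qquad m_0=(18J)^d .
\end{equation}
Let $\sB$ be a finite set of sites with $A\subset Q(\sB)$. We take $R=6L$, and from now on $D_z,\eta_z,V_z^s$ denote the objects centred at $Lz$. We split $\sB$ into $m_0$ \emph{classes} according to the residue of $z$ modulo $18J$. Lemma \ref{lem:slt} applies to the centres of any one class. Note that $m_0$ does not depend on $L$.

Let $\Lambda=\bigcup_{z\in\sB}D_z$. We run through the trajectories that visit $\Lambda$ in the order described above. For a site $z$ within distance $1$ of $\sB$ and $a>0$, we stop when the time spent in $Q_z$ reaches $aL^d$, and we let $V(z,a)$ be the set of points of $\Lambda$ where no time has yet been spent. Clearly
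\begin{equation}\label{eq:clock}
V(z,\alpha)\subset V(z,\beta)\subset\cV^u\quad\text{when }\langle\ell^u\rangle_z<\beta .
\end{equation}
A \emph{marker} of $z$ is a connected subset of $V(z,\alpha)\cap B(Lz,2L)$ with diameter at least $2L/5$. A site $z\in\sB$ is \emph{good} if it has a marker, and each of its markers is connected in $V(z,\beta)$ to each marker of each $z'$ with $|z'-z|\le1$. Otherwise it is \emph{bad}. Let $\sB_A$ be the set of sites whose box meets $A$. For $z\in\sB_A$ we fix a point $x_z\in A\cap Q_z$, and we call $z$ \emph{attached} if $x_z$ lies in a marker of $z$.

Joining successive markers and using (\ref{eq:clock}), we see that
\begin{equation}\label{eq:link}
\begin{minipage}{0.82\linewidth}
if $z_0,\dots,z_j$ is a path of good sites with $\langle\ell^u\rangle_{z_i}<\beta$ for all $i$, and $z_0$ is attached, then $A$ is connected in $\cV^u$ to $B(Lz_j,2L)$.
\end{minipage}
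\end{equation}

\begin{prop}\label{prop:good}
Let $\theta_0=\theta(\alpha+2\kappa)/2$. There are numbers $p_L$, depending only on $\alpha,\beta,L$ and tending to $0$ as $L\to\infty$, such that the following holds for $L\ge C(\alpha,\beta)$. For each class, on an enlarged probability space:
\begin{enumerate}
\item its bad sites are contained in a set that contains each site independently with probability at most $p_L$;
\item its sites in $\sB_A$ that are not attached are contained in a set that contains each site independently with probability at most $1-\theta_0$.
\end{enumerate}
\end{prop}

\begin{proof}
We apply Lemma \ref{lem:slt} to the class. Consider the following events, which depend only on $\eta_z$.
\begin{enumerate}
\item[$E_1$:] For $a\in\{\alpha,\beta\}$ and $|z'-z|\le1$, the excursions of $\eta_z^{(1+\delta)(a-\kappa)}$ spend less than $aL^d$ in $Q_{z'}$, and those of $\eta_z^{(a+\kappa)/(1+\delta)}$ spend more than $aL^d$ in $Q_{z'}$.
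\item[$E_2$:] $V_z^{\alpha+\kappa}\cap B(Lz,2L)$ has a connected subset of diameter at least $2L/5$.
\item[$E_3$:] Any two connected subsets of $V_z^{\alpha-\kappa}\cap B(Lz,3L)$ of diameter at least $2L/5$ are connected in $V_z^{\beta+\kappa}$.
\item[$E_4$:] The point $x_z$ is connected in $V_z^{\alpha+\kappa}$ to distance $L$.
\end{enumerate}
The two times in $E_1$ have means at most $(a-\kappa/2)L^d$ and at least $(a+\kappa/2)L^d$, and variances $O(L^{d+2})$, by part 2 of Lemma \ref{lem:onebox}. So the probability of $E_1$ tends to $1$ as $L\to\infty$. In the coupling of part 1 of that lemma, with probability tending to $1$,
\[
\cV^{\alpha+2\kappa}\cap D_z\subset V_z^{\alpha+\kappa},\qquad V_z^{\alpha-\kappa}\subset\cV^{\alpha-2\kappa},\qquad\cV^{\beta+2\kappa}\cap D_z\subset V_z^{\beta+\kappa}.
\]
Since $\beta+2\kappa<\alpha-2\kappa<\alpha+2\kappa<u_*$, we may use (\ref{eq:exist}) with $R=2L$ and (\ref{eq:unique}) with $R=3L$. Thus the probabilities of $E_2$ and $E_3$ tend to $1$. The probability of $E_4$ is at least $2\theta_0-o(1)$, uniformly in $x_z$.

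Suppose that $E_1$ occurs, and take $a$ and $z'$ as in its definition. By (\ref{eq:slt}) there is an initial segment of the excursions at $z$ that contains $\eta_z^{a-\kappa}$ and spends less than $aL^d$ in $Q_{z'}$. There is another one that is contained in $\eta_z^{a+\kappa}$ and spends more than $aL^d$ in $Q_{z'}$. The time that defines $V(z',a)$ lies between the ends of these two segments. Hence
\[
V_z^{a+\kappa}\subset V(z',a)\cap D_z\subset V_z^{a-\kappa}.
\]
It follows that $z$ is good on $E_1\cap E_2\cap E_3$, and attached on $E_1\cap E_4$. The processes $\eta_z$ are independent, and the proposition follows.
\end{proof}

\section{The upper bound}\label{sec:upper}

In this section we combine Propositions \ref{prop:solid} and \ref{prop:good}, and prove the upper bounds of Theorem \ref{thm:finite}. When $A\subset B(0,n)$, let $\cD_n$ be the event that $A$ is not connected in $\cV^u$ to the complement of $B(0,n)$. These events increase to $\{A\dis{\cV^u}\infty\}$.

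\begin{prop}\label{prop:key}
Let $0<u<u_*$, $0<\lambda<\sqrt{u_*}-\sqrt u$ and $\ve\in(0,1)$. There is $C$ such that, whenever $A\subset B(0,n)$, one can find
\begin{itemize}
\item a finite set $\Lambda\supset B(0,n)$ and a Borel set $\cT\subset\R^\Lambda$ of probability at least $\frac34$ for the free field,
\item an event $\cG$, determined by the interlacement, with $\PP[\cG^c]\le Ce^{-2u_*\cp(A)}$,
\end{itemize}
with the following property. On $\cG\cap\cD_n$, if $\varphi,\psi\in\cT$ and $f\in\cF$ satisfy $\cE(f)\le2u_*\cp(A)$ and
\begin{equation}\label{eq:decomp}
\ell^u+\tfrac12\varphi^2=\tfrac12\big(\psi+\sqrt2f+\sqrt{2u}\big)^2\quad\text{on }\Lambda,
\end{equation}
then
\begin{equation}\label{eq:key}
\cE(f)\ge(1-\ve)\lambda^2\cp(A)+\tfrac12\cE(|f|-\lambda h_A)-C\|e_A\|^2 .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: the parameters.} Choose $\beta<\alpha<u_*$ with $\sqrt\beta-\sqrt u>\lambda$. This determines $m_0$ and $\theta_0$. Define $q\in(0,1)$ by $1-q=(1-\theta_0)^+$, and take $m=m_0+2$ in the definition of $\rho_\sW$. Write $\sigma=g(0)^{1/2}$. We choose $\gamma\in(0,1)$, smaller than $\sigma$, such that for real $b$,
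\begin{equation}\label{eq:gamma}
\big(2\beta+(\sigma-\gamma)^2\big)^{1/2}\le\sqrt2\gamma+\big((\sigma+\gamma)^2+2\gamma|b|+b^2\big)^{1/2}\ \Longrightarrow\ \frac{|b|}{\sqrt2}-\sqrt u\ge(1+\gamma)\lambda .
\end{equation}
This is possible because, as $\gamma\to0$, the inequality on the left forces $b^2\ge2\beta-o(1)$.

Let $\sB=B(0,n+4)$, and let $\Lambda$ be as in Section \ref{sec:coupling}. Call a set $\sW\subset\sB$ \emph{typical} if
\[
\sum_zw_A(z)\rho_\sW(z)^{3d}\le\frac{\ve q}{7m\,20^{3d}}\cp(A).
\]
By (\ref{eq:weight}), parts 2 and 3 of Lemma \ref{lem:sparse} and Markov's inequality, we can fix $L$, independently of $A$ and $n$, such that Proposition \ref{prop:good} applies and each of the following sets is typical with probability at least $\frac34$: a $p_L^+$-sample of a class, and the set $\sW(\varphi)$ of (\ref{eq:Wphi}) for a free field $\varphi$. We put $\cT=\{\varphi\in\R^\Lambda;\ \sW(\varphi)\text{ is typical}\}$.

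\smallskip
\emph{Step 2: the event $\cG$.} Let $\sB_{A,i}$ be the part of $\sB_A$ in the $i$-th class. Call $\omega_i\subset\sB_{A,i}$ \emph{representative} if
\[
\big\|q^{-1}e_A1_{Q(\omega_i)}-e_A1_{Q(\sB_{A,i})}\big\|_G^2\le2q^{-1}g(0)L^d\|e_A\|^2 .
\]
For a $q$-sample of $\sB_{A,i}$, the left-hand side has mean
\[
\frac{1-q}q\sum_{z\in\sB_{A,i}}\|e_A1_{Q_z}\|_G^2\le q^{-1}g(0)L^d\|e_A\|^2 .
\]
So a $q$-sample is representative with probability at least $\frac12$.

Let $\cG$ be the event that for each class $i$ there are a typical set $\sW_i$ and a representative set $\omega_i$ such that
\begin{itemize}
\item at most $4u_*\cp(A)$ bad sites of the class lie outside $\sW_i$, and
\item at most $4u_*\cp(A)$ sites of $\omega_i$ are not attached.
\end{itemize}
We apply Lemma \ref{lem:bernoulli}, with $t=2u_*\cp(A)$, to each of the two random sets of Proposition \ref{prop:good}. For the second one, $\mathcal S$ is the family of complements in $\sB_{A,i}$ of representative sets. We obtain $\PP[\cG^c]\le2m_0e^{-2u_*\cp(A)}$. The classes are treated one at a time, so no joint coupling is needed.

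\smallskip
\emph{Step 3: the interface.} Suppose that $\cG\cap\cD_n$ occurs, and let $\varphi,\psi,f$ be as in the statement. We apply Proposition \ref{prop:solid}, with $\ve/7$ in place of $\ve$, to the function $|f|/\lambda$ and to
\[
\omega=\bigcup_i\omega_i,\qquad\sW=\sW(\varphi)\cup\sW(\psi)\cup\bigcup_i\sW_i .
\]
We let $\sZ$ consist of the bad sites outside $\sW$, the sites of $\omega$ that are not attached, and the sites $z\in\sB$ for which the oscillation of $f$ on $Q_z$ exceeds $\gamma$.

A box of the last kind carries energy at least $\gamma^2/(2d^2L)$. So $|\sZ|\le M\cp(A)$ with $M=M(u,\lambda,\ve)$. Enlarging $M$ gives the rest of (b), since $\cE(|f|)\le\cE(f)$ and the $\omega_i$ are representative. The set $\sW$ is a union of $m$ typical sets, so (c) follows from part 1 of Lemma \ref{lem:sparse}.

It remains to check (a). Let $z\in\sB\setminus(\sW\cup\sZ)$ be such that $\langle\ell^u\rangle_z\ge\beta$. Take $x\in Q_z$ and put $b=\sqrt2f(x)+\sqrt{2u}$. We average (\ref{eq:decomp}) over $Q_z$. Since $z\notin\sW(\varphi)$ and $f$ oscillates by at most $\gamma$,
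\[
\big(2\beta+(\sigma-\gamma)^2\big)^{1/2}\le\big\langle(\psi+\sqrt2f+\sqrt{2u})^2\big\rangle_z^{1/2}\le\sqrt2\gamma+\big\langle(\psi+b)^2\big\rangle_z^{1/2}.
\]
Since $z\notin\sW(\psi)$, we have $\langle(\psi+b)^2\rangle_z\le(\sigma+\gamma)^2+2\gamma|b|+b^2$. By (\ref{eq:gamma}), $|f(x)|\ge(1+\gamma)\lambda$. Thus $z\in\sH$.

Consequently every site of $\sB$ outside $\sW\cup\sZ\cup\sH$ is good and has $\langle\ell^u\rangle_z<\beta$. Suppose that an infinite self-avoiding path starts in $\omega$ and avoids $\sW\cup\sZ\cup\sH$. Its starting site is attached. Stop it at its first site $z_j$ with $|z_j|=n+4$. By (\ref{eq:link}), $A$ is connected in $\cV^u$ to $B(Lz_j,2L)$, which is disjoint from $B(0,n)$. This contradicts $\cD_n$. So (a) holds, and (\ref{eq:solid}), multiplied by $\lambda^2$, gives (\ref{eq:key}).
\end{proof}

\begin{proof}[Proof of the upper bound in (\ref{eq:finiteRI})]
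Take $\varphi,\varphi'$ as in (\ref{eq:iso}), and let
\[
0\le t<(1-\ve)\lambda^2\cp(A)-C\|e_A\|^2,
\]
with $C$ as in (\ref{eq:key}). By Proposition \ref{prop:key}, a decomposition (\ref{eq:borell}) cannot exist on $\cD_n\cap\cG\cap\{\varphi\in\cT\}$. As $\varphi$ is independent of the interlacement,
\[
\tfrac34\,\PP[\cD_n]\le\PP[\cG^c]+e^{-t}\le Ce^{-t}.
\]
We let $n\to\infty$ and take the supremum over $t$. Using (\ref{eq:absorb}) to absorb the prefactor, we get
\[
\log\PP[A\dis{\cV^u}\infty]\le-\big((1-\ve)\lambda^2-\ve\big)\cp(A)+C\|e_A\|^2 .
\]
If there is no admissible $t$, this bound is trivial. It remains to take $\ve$ small and $\lambda$ close to $\sqrt{u_*}-\sqrt u$.
\end{proof}

\begin{proof}[Proof of (\ref{eq:finiteRW})]
By translation invariance we may take $x=0$. We use the coupling of \cite{Szn15,Szn17}. Under $\PP[\,\cdot\,|\,0\in\cI^u]$, consider the trajectory of lowest label that visits $0$, from its first visit to $0$ onwards. It has law $P_0$, and its range lies in $\cI^u$. Hence
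\begin{equation}\label{eq:walkRI}
P_0[A\dis{\cV}\infty]\le\PP[A\dis{\cV^u}\infty]\big/\PP[0\in\cI^u].
\end{equation}
We choose $u$ small in terms of $\ve$, and apply the upper bound just proved together with (\ref{eq:absorb}).
\end{proof}

\section{The lower bound for random interlacements}\label{sec:lower}

In this section we complete the proof of Theorem \ref{thm:finite}. We raise the level of the interlacement to $v>u_*$ on a neighbourhood $\Omega$ of $A$. This neighbourhood may be thin at some places, so disconnection need not become typical. We show that these places cost only $C\|e_A\|^2$. The constants $C$ depend on $u$, $v$ and $\ve$.

Fix $0<u<u_*<v$ and $\ve\in(0,1)$. Put $a=1-\sqrt{u/v}$ and $\Omega=\{h_A>1-\ve\}$. The set $\Omega$ is finite and contains $A$, and
\begin{equation}\label{eq:capOmega}
(1-\ve)\cp(\Omega)\le\langle e_\Omega,h_A\rangle=\langle e_A,h_\Omega\rangle=\cp(A).
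\end{equation}
For a trajectory let $Y=\int e_\Omega(X_s)ds$. Since $Ge_\Omega=1$ on $\Omega$, Kac's moment formula shows that $Y$ is a standard exponential variable under $P_x$ for $x\in\Omega$ (compare Lemma 1.1 of \cite{Szn17}). So for $0\le t<1$ we have $E_x[e^{tY}]\le(1-t)^{-1}$ for all $x$, with equality on $\Omega$, and
\begin{equation}\label{eq:laplace}
\log\EE\big[e^{t\langle e_\Omega,\ell^u\rangle}\big]=\cp(\Omega)\Psi(t),\qquad\text{where }\Psi(t)=\frac{ut}{1-t}.
\end{equation}
Let $\widetilde\PP$ be the probability with density $\exp\{a\langle e_\Omega,\ell^u\rangle-\cp(\Omega)\Psi(a)\}$ with respect to $\PP$. Under $\widetilde\PP$ the trajectories with label at most $u$ still form a Poisson process, with the intensity multiplied by $e^{aY}\ge1$. For $x\in A$ let $R_x\ge1$ be the distance from $x$ to $\Z^d\setminus\Omega$.

\begin{lem}\label{lem:local}
For $x\in A$ one has $\widetilde\PP[x\con{\cV^u}\infty]\le C\exp(-R_x^c/C)$.
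\end{lem}

\begin{proof}
Choose $\delta\in(0,1)$ with $(1-\delta)^2v>u_*$, and $p\in(1,1/a)$. Let $J\ge J(\delta)$ be fixed below. We may assume that $R=\lfloor(R_x-2)/J\rfloor\ge1$. Put $D=B(x,R)$ and $U=B(x,JR)$. Then $B(x,JR+1)\subset\Omega$, so $e_\Omega$ vanishes on $U$ and the walk exits $U$ at a point of $\Omega$. By H\"older's inequality, for $y\in\partial U$,
\[
E_y[e^{aY},H_D<\infty]\le(1-pa)^{-1/p}(cJ^{2-d})^{1-1/p}\le\frac\delta{1-a},
\]
if $J$ is chosen large. The strong Markov property at $T_U$ then gives, for $y\in D$,
\[
E_y[e^{aY},\widetilde H_D=\infty]\ge P_y[T_U<\widetilde H_D]\,\frac{1-\delta}{1-a}\ge e_D(y)\,\frac{1-\delta}{1-a}.
\]
Under $\widetilde\PP$, the first excursions from $D$ to the outside of $U$ of the trajectories with label at most $u$ form a Poisson process with intensity
\[
u\sum_{y\in D}E_y[e^{aY},\widetilde H_D=\infty]\,\frac1{1-a}\,P_y[X_{\cdot\wedge T_U}\in\cdot\,]\ \ge\ (1-\delta)v\,P_{e_D}[X_{\cdot\wedge T_U}\in\cdot\,].
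\]
Hence $\cV^u\cap D$ is stochastically dominated by the set $V_x^{(1-\delta)v}$ of Lemma \ref{lem:onebox}. By that lemma and by (\ref{eq:sub}) at level $(1-\delta)^2v$, the point $x$ is connected in this set to distance $R$ with probability at most $Ce^{-R/C}+Ce^{-R^c}$.
\end{proof}

\begin{lem}\label{lem:count}
For $R\ge1$ one has $|\{x\in A;\ R_x=R\}|\le CR^{2d}\|e_A\|^2$.
\end{lem}

\begin{proof}
If $R_x=R$, there is $y$ with $|x-y|=R$ and $h_A(x)-h_A(y)\ge\ve$. Let $R'\ge2R$. By (\ref{eq:green}), $g(x,x')-g(y,x')\le c\frac R{R'}g(x,x')$ when $|x-x'|>R'$. Since $Ge_A\le1$,
\[
\ve\le g(0)\,e_A(B(x,R'))+cR/R' .
\]
With $R'=CR$ this gives $e_A(B(x,R'))\ge1/C$, and therefore $1\le CR^d\sum_{x'\in B(x,R')}e_A(x')^2$. The claim follows by summing over $x$.
\end{proof}

\begin{proof}[Proof of the lower bound in (\ref{eq:finiteRI})]
The event $\cD=\{A\dis{\cV^u}\infty\}$ is the intersection of the events $\{x\dis{\cV^u}\infty\}$, $x\in A$, which are increasing in the set of trajectories. Each of them has $\widetilde\PP$-probability at least $\widetilde\PP[x\in\cI^u]\ge1-e^{-u/g(0)}$. By the Harris--FKG inequality for Poisson processes (Theorem 20.4 of \cite{LP}) and Lemmas \ref{lem:local} and \ref{lem:count},
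\begin{equation}\label{eq:fkg}
\log\widetilde\PP[\cD]\ge-C\sum_{x\in A}\widetilde\PP[x\con{\cV^u}\infty]\ge-C\|e_A\|^2 .
\end{equation}
For $1<p<1/a$, H\"older's inequality and (\ref{eq:laplace}) give
\[
\log\PP[\cD]\ge\frac p{p-1}\log\widetilde\PP[\cD]-\frac{\Psi(pa)-p\Psi(a)}{p-1}\cp(\Omega).
\]
As $p\downarrow1$, the last fraction tends to $a\Psi'(a)-\Psi(a)=ua^2/(1-a)^2=(\sqrt v-\sqrt u)^2$. We fix $p$ close to $1$ and use (\ref{eq:capOmega}) and (\ref{eq:fkg}) to obtain
\[
\log\PP[\cD]\ge-\frac{(\sqrt v-\sqrt u)^2+\ve}{1-\ve}\cp(A)-C\|e_A\|^2 .
\]
Taking $v$ close to $u_*$ and $\ve$ small completes the proof of Theorem \ref{thm:finite}.
\end{proof}

\section{Denouement and further remarks}\label{sec:end}

We now return to the blow-up of a compact set and prove the two remaining theorems.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By (\ref{eq:finiteRW}) with $A=K_N$ and Lemma \ref{lem:blowup}, for every $\ve>0$,
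\[
\limsup_{N\to\infty}\frac1{N^{d-2}}\log P_0[K_N\dis{\cV}\infty]\le-\frac{u_*-\ve}d\cp_{\R^d}(K).
\]
The matching lower bound is (\ref{eq:Li}), since $u_{**}=u_*$ by \cite{DGRST}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:profile}]
In this proof the constants $c$ may depend on $K$ and $\chi$, but not on $u$. Let $A=K_N$ and $I=u_*\int\chi h_K^2\,dx$. Let $R\ge1$ be such that $\chi$ is supported in $[-R,R]^d$. We first show that for all small $u$ and for large $N$,
\begin{equation}\label{eq:profileRI}
\PP\big[A\dis{\cV^u}\infty,\ |N^{-d}\langle\ell^u,\chi_N\rangle-I|>\ve/2\big]\le Ce^{-(u_*+u)\cp(A)} .
\end{equation}

We apply Proposition \ref{prop:key} with $\lambda=\sqrt{u_*}-2\sqrt u$, with $u$ in the role of $\ve$, and with any large $n\ge RN$. For a free field $\varphi$, (\ref{eq:green}) shows that the variance of $\langle\varphi,\chi_N\rangle$ is at most $cN^{d+2}$. It also shows that the variance of $\langle\varphi^2,\chi_N\rangle$ and the mean of $\|\varphi\chi_N\|_G^2$ are at most $cN^{d+1}$. So with probability tending to $1$,
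\begin{equation}\label{eq:extra}
|\langle\varphi,\chi_N\rangle|+|\langle\varphi^2-g(0),\chi_N\rangle|\le N^{d-1/4},\qquad\|\varphi\chi_N\|_G^2\le N^{d+3/2}.
\end{equation}
Let $\cT'$ be the set of elements of $\cT$ that satisfy (\ref{eq:extra}). It has probability at least $\frac12$ for large $N$.

Take $\varphi,\varphi'$ as in (\ref{eq:iso}), and $t=(u_*+u)\cp(A)$. Suppose that $\cD_n\cap\cG$ occurs, that $\varphi\in\cT'$, and that (\ref{eq:borell}) holds with $\psi\in\cT'$. By (\ref{eq:key}) and Lemma \ref{lem:blowup}, for large $N$,
\[
\cE(|f|-\lambda h_A)\le2\big(u_*+u-(1-u)\lambda^2\big)\cp(A)+C\|e_A\|^2\le c\sqrt u\,N^{d-2}.
\]
By (\ref{eq:poincare}), the sum of $(|f+\sqrt u|-\sqrt{u_*}h_A)^2$ over $B(0,RN)$ is then at most $c\sqrt u\,N^d$. Therefore
\[
\big|\big\langle(f+\sqrt u)^2-u_*h_A^2,\chi_N\big\rangle\big|\le cu^{1/4}N^d .
\]
On the other hand, (\ref{eq:decomp}) reads
\[
\ell^u=(f+\sqrt u)^2+\tfrac12(\psi^2-\varphi^2)+\sqrt2\,\psi\,(f+\sqrt u)\quad\text{on }\Lambda .
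\]
By (\ref{eq:duality}) and (\ref{eq:extra}), $|\langle\psi\chi_N,f\rangle|\le\|\psi\chi_N\|_G\,t^{1/2}\le cN^{d-1/4}$. So the last two terms, tested against $\chi_N$, are $O(N^{d-1/4})$. With Lemma \ref{lem:blowup} we conclude that
\[
|N^{-d}\langle\ell^u,\chi_N\rangle-I|\le cu^{1/4}+o(1)\le\ve/2
\]
for small $u$ and large $N$, uniformly in $n$. Since $\varphi$ is independent of the interlacement,
\[
\tfrac12\,\PP\big[\cD_n,\ |N^{-d}\langle\ell^u,\chi_N\rangle-I|>\ve/2\big]\le\PP[\cG^c]+e^{-t}.
\]
Letting $n\to\infty$ gives (\ref{eq:profileRI}).

We now realize the walk $X$ under $\PP[\,\cdot\,|\,0\in\cI^u]$ as in (\ref{eq:walkRI}), and let $\ell^X$ be its occupation field. The field $\ell^u-\ell^X$ is non-negative and independent of $X$. Its mean at $x$ is at most $u+C(u)g(x)$, where the first term accounts for the trajectories that avoid $0$, and the second for those that visit it. Hence $N^{-d}\langle\ell^u-\ell^X,|\chi_N|\rangle$ has mean at most $cu+o(1)$. For small $u$ and large $N$ it is at most $\ve/2$ with probability at least $\frac12$. By (\ref{eq:profileRI}),
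\[
P_0\big[K_N\dis{\cV}\infty,\ |N^{-d}\langle\ell^X,\chi_N\rangle-I|>\ve\big]\le Ce^{-(u_*+u)\cp(K_N)} .
\]
We divide by $P_0[K_N\dis{\cV}\infty]$, and use Theorem \ref{thm:main} and Lemma \ref{lem:blowup}. The upper limit in the statement is at most $-\frac ud\cp_{\R^d}(K)<0$.
\end{proof}

\begin{rem}
1) By (\ref{eq:finiteRI}) and Lemma \ref{lem:blowup}, for every non-empty compact $K$ and $0<u<u_*$,
\[
\lim_{N\to\infty}\frac1{N^{d-2}}\log\PP[K_N\dis{\cV^u}\infty]=-\frac1d(\sqrt{u_*}-\sqrt u)^2\cp_{\R^d}(K).
\]

2) Theorem \ref{thm:main} also holds for disconnection from the boundary of $B(0,RN)$, when $K\subset(-R,R)^d$. That event implies disconnection from infinity, and the corresponding lower bound is Theorem 1 of \cite{Li26}.

3) Remark 6.1 of \cite{Li17} asks whether the conditioned walk behaves differently in dimensions $3$ and $4$, where $h_K\notin L^2(\R^d)$. Theorem \ref{thm:profile} exhibits such a difference. Under the conditioning, the time spent in $B(0,RN)$, divided by $N^d$, converges in probability to $u_*\int_{[-R,R]^d}h_K^2\,dx$. This limit stays bounded as $R\to\infty$ if and only if $d\ge5$.

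4) The bound (\ref{eq:finiteRW}) has no matching lower bound for all $A$ and $x$, since the left-hand side tends to $-\infty$ as $x$ moves away from $A$. We do not know whether one holds when $A$ is connected and contains $x$.
\end{rem}

\end{document}
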